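\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\klin}{k_{\mathrm{lin}}}
\newcommand{\kall}{k_{\mathrm{all}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Constants for Data-Dependent\\ Johnson-Lindenstrauss Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 1984 lemma of Johnson and Lindenstrauss embeds $n$ Euclidean points in dimension $O(\e^{-2}\log n)$ with relative error $\e$ in their squared distances. Burr, Gao, and Knoll (2018) found the leading constant for random maps drawn without looking at the data. For maps that may depend on the data, Jain (2026) settled the order of magnitude. Here we find leading constants for such maps. As $\e\to0$ and $\e^2n\to\infty$, the optimal dimension among all maps, linear or not, is $(4+o(1))\e^{-2}\log(\e^2n)$ if $n\le\e^{-3}$. Among linear maps it is $(8+o(1))\e^{-2}\log(\e^2n)$ if $n\ge\e^{-6}$. We also show that the threshold for a linear map to preserve the norms of all but a $\delta$ fraction of $N$ given vectors is $4\e^{-2}\log\min\{1/\delta,\e^4N\}$.
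\end{abstract}

\section{Introduction}

Dimension reduction in Euclidean space goes back to a 1984 paper of Johnson and Lindenstrauss. Write $|\cdot|$ for the Euclidean norm. We say that a matrix $A$ \emph{$\e$-preserves} a vector $u$ if $\bigl||Au|^2-|u|^2\bigr|\le\e|u|^2$. A map $f:X\to\R^k$ is an \emph{$\e$-embedding} of $X\subset\R^d$ if
\[
(1-\e)|x-y|^2\le|f(x)-f(y)|^2\le(1+\e)|x-y|^2\qquad\text{for all }x,y\in X.
\]

\begin{theorem}[Johnson and Lindenstrauss \cite{JL}]
Let $0<\e,\delta<\frac12$. For some $k=O(\e^{-2}\log(1/\delta))$ and every $d$, there is a random $k\times d$ matrix that $\e$-preserves each fixed vector with probability greater than $1-\delta$.
\end{theorem}

Let $k_0(\e,\delta)$ be the least such $k$. Achlioptas \cite{Ach} gave a construction in dimension $(4+o(1))\e^{-2}\log(1/\delta)$. Lower bounds of this order are due to Kane, Meka, and Nelson \cite{KMN} and to Jayram and Woodruff \cite{JW}. Burr, Gao, and Knoll \cite{BGK} matched the constant:
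\begin{equation}\label{eq:BGK}
k_0(\e,\delta)=(4+o(1))\,\e^{-2}\log(1/\delta)\qquad\text{as }\e,\delta\to0.
\end{equation}
Naor \cite{Naor} and Skorski \cite{Sko} then showed that rescaled random orthogonal projections are exactly optimal, which completes the theory for maps that ignore the data.

By a union bound, Equation (\ref{eq:BGK}) gives $\e$-embeddings of $n$ points in dimension $(8+o(1))\e^{-2}\log n$. It gives no lower bound for a map chosen after the data are known. For such maps we define three quantities, each a worst case over all ambient dimensions:
\begin{itemize}
\item $k_0(\e,\delta,N)$ is the least $k$ such that, for any $N$ vectors, some matrix with $k$ rows $\e$-preserves all but at most $\delta N$ of them. We allow $\delta=0$, with $1/0=\infty$.
\item $\kall(\e,n)$ is the least $k$ such that every set of at most $n$ points has an $\e$-embedding in $\R^k$.
\item $\klin(\e,n)$ is defined in the same way, with the embedding required to be linear.
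\end{itemize}

Larsen and Nelson proved lower bounds of order $\e^{-2}\log n$ in a wide range, first for linear maps \cite{LN1} and then for all maps \cite{LN2}. They conjectured that the true order is $\e^{-2}\log(\e^2n)$ when $\e^2n$ is large. Alon and Klartag \cite{AK} proved the lower bound in this conjecture, and Jain \cite{Jain} recently proved the upper bound with a linear map. These results leave a gap of an unspecified constant factor. Our first theorem removes that gap for vectors.

\begin{theorem}\label{thm:vec}
As $\e\to0$ and $\min\{1/\delta,\e^4N\}\to\infty$,
\[
\frac{k_0(\e,\delta,N)}{4\e^{-2}\log\min\{1/\delta,\e^4N\}}\longrightarrow1.
\]
\end{theorem}

Averaging shows that $k_0(\e,\delta,N)\le k_0(\e,\delta)$. Thus Theorem \ref{thm:vec} strengthens Equation (\ref{eq:BGK}): the same dimension is needed when the map is fitted to $\e^{-4}/\delta$ known vectors. Our main theorem concerns point sets, where the constant depends on the relation between $n$ and $\e$.

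\begin{theorem}\label{thm:pts}
Let $\e\to0$ and $\e^2n\to\infty$.
\begin{enumerate}[(a)]
\item If $n\le\e^{-3}$, then
\[
\frac{\kall(\e,n)}{4\e^{-2}\log(\e^2n)}\longrightarrow1\qquad\text{and}\qquad\frac{\klin(\e,n)}{4\e^{-2}\log(\e^2n)}\longrightarrow1.
\]
\item In all cases $\klin(\e,n)\le(8+o(1))\e^{-2}\log(\e^2n)$. If $n\ge\e^{-6}$, then
\[
\frac{\klin(\e,n)}{8\e^{-2}\log(\e^2n)}\longrightarrow1.
\]
\end{enumerate}
\end{theorem}

For example, at $n=\e^{-3}$ the union bound uses dimension about $24\e^{-2}\log(1/\e)$, while the optimum is about $4\e^{-2}\log(1/\e)$. On the other hand, if $n\to\infty$ first and $\e\to0$ afterwards, no linear map improves the classical constant $8$. We do not determine the constant for $\kall$ when $n>\e^{-3}$, nor for $\klin$ when $\e^{-3}<n<\e^{-6}$; see Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[-latex] (-6,0)--(6,0) node[right]{$n$};
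\draw (-5,.1)--(-5,-.1) node[below]{$\e^{-2}$};
\draw (-2,.1)--(-2,-.1) node[below]{$\e^{-3}$};
\draw (2,.1)--(2,-.1) node[below]{$\e^{-6}$};
\draw[thick] (-5,.4)--node[above]{$4$, all maps}(-2,.4);
\draw[thick,-latex] (2,.4)--node[above]{$8$, linear maps}(6,.4);
\end{tikzpicture}
\caption{The optimal coefficient of $\e^{-2}\log(\e^2n)$ in the two ranges of Theorem \ref{thm:pts}.}\label{fig}
\end{figure}

Section \ref{sec:main} derives both theorems from two technical statements, Propositions \ref{prop:walk} and \ref{prop:weights}. Section \ref{sec:walk} proves the first by a random walk that freezes each constraint when it becomes tight. This device is due to Lovett and Meka \cite{LM}, and Jain \cite{Jain} applied it to dimension reduction by walking on symmetric matrices and halving the rank repeatedly. We walk on the embedding matrix itself, which loses no constant factor. Section \ref{sec:conc} proves the second statement, which supplies the weights used against nonlinear maps.

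\section{Sharp Threshold Bounds}\label{sec:main}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_\infty$ for the largest absolute value of an entry, and $\avg$ for a uniform average. Each proof uses a fixed $\eta\in(0,\frac1{20})$, which is sent to $0$ at the end. Implied constants may depend on $\eta$, and inequalities are asserted sufficiently far along the limit. The standard probabilistic inequalities that we use can be found in \cite{BLM}.

\subsection{Upper Bounds: Linear Maps Fitted to the Data}

Let $U_0\subset U$ be finite sets of vectors of norm at most $1$. Every pair $(U,U_0)$ is said to have \emph{type $1$}. For $0<\kappa<1$, it has \emph{type $\kappa$} if each $u\in U\setminus U_0$ can be written as $a-b$, where $a$ and $b$ are zero or scalar multiples of members of $U_0$, and
\begin{equation}\label{eq:type}
2|a||b|\bigl(|a||b|+|\ip ab|\bigr)\le\kappa.
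\end{equation}

\begin{prop}\label{prop:walk}
Fix $\kappa\in(0,1]$, and let $\e\to0$ and $\e^4N\to\infty$. Suppose that $(U,U_0)$ has type $\kappa$, $|U|\le N$, and $|U_0|=O(\e^{-4})$. Then some matrix $A$ with at most $(4\kappa+o(1))\e^{-2}\log(\e^4N)$ rows satisfies $\bigl||Au|^2-|u|^2\bigr|\le\e$ for all $u\in U$.
\end{prop}

The case $\kappa=1$, together with Equation (\ref{eq:BGK}), gives the upper bound in Theorem \ref{thm:vec}. Applied to the normalized differences of $n$ points, with $N=n^2$, it gives the upper bound in Theorem \ref{thm:pts}(b).

For part (a), we bring $\kappa$ down to nearly $\frac12$ by splitting off a small subspace. Given an affine subspace $V$, let $\bar x$ be $x$ minus its nearest point in $V$. Call an ordered pair $(x,y)$ \emph{correlated} if
\[
|x-y|\le2|\bar x|\qquad\text{and}\qquad|\ip{\bar x}{\bar y}|>\eta|\bar x||\bar y|.
\]

\begin{lemma}\label{lem:flat}
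For any set $X$ of $n$ points and any integer $t\ge1$, there is an affine subspace of dimension at most $2t$ for which $X$ has $O(n^2/t)$ correlated pairs.
\end{lemma}

\begin{proof}
Draw $y_0,\dots,y_{2t}$ independently and uniformly from $X$, and let $V_j$ be the affine span of $y_0,\dots,y_j$. Fix $x\in X$ and let $h_j$ be its distance to $V_j$. Mark $j\in(t,2t]$ if $(x,y_j)$ is correlated for $V_{j-1}$. A marked $j$ satisfies $h_j^2<(1-\eta^2)h_{j-1}^2$. Hence every marked $j$ after the first $b=\lceil2/\eta^2\rceil$ satisfies
\[
|x-y_j|\le2h_{j-1}<h_t\le\min_{i\le t}|x-y_i|.
\]
By symmetry, $y_j$ is strictly closer to $x$ than all of $y_0,\dots,y_t$ with probability at most $1/(t+2)$. So the expected number of marks is at most $b+1$. Summing over $x$, the expected numbers of correlated pairs for $V_t,\dots,V_{2t-1}$ add up to at most $(b+1)n^2$.
\end{proof}

\begin{theorem}\label{thm:upper4}
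If $\e\to0$, $\e^2n\to\infty$, and $n\le\e^{-3}$, then $\klin(\e,n)\le(4+o(1))\e^{-2}\log(\e^2n)$.
\end{theorem}

\begin{proof}
Take $V$ from Lemma \ref{lem:flat} with $t=\lceil\e^{-2}\rceil$. Order each pair of distinct points so that $|\bar x|\ge|\bar y|$, and put $a=\bar x/|x-y|$ and $b=\bar y/|x-y|$. Let $U$ consist of all the vectors $a-b$ and all $\bar x/|\bar x|$ with $\bar x\ne0$. Let $U_0$ consist of the latter, together with the $a-b$ from correlated pairs. Then $|U|\le n^2$ and $|U_0|=O(n+\e^2n^2)=O(\e^{-4})$.

Consider an uncorrelated pair. If $|x-y|>2|\bar x|$, the left side of Inequality (\ref{eq:type}) is at most $\frac14$. Otherwise $|\ip ab|\le\eta|a||b|$, so $1\ge|a-b|^2\ge2(1-\eta)|a||b|$. Thus $(U,U_0)$ has type $\kappa=(1+\eta)/(2(1-\eta)^2)$. Take $A$ from Proposition \ref{prop:walk}, and let $P$ be the orthogonal projection onto the linear subspace parallel to $V$. The map $v\mapsto(Pv,A(v-Pv))$ is an $\e$-embedding in dimension $2t+(8\kappa+o(1))\e^{-2}\log(\e^2n)$.
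\end{proof}

\subsection{Lower Bounds for Linear Maps}

Both lower bounds use random data and an estimate that is uniform over matrices, as in Larsen and Nelson \cite{LN1}.

\begin{theorem}
If $\e\to0$ and $\Lambda=\log\min\{1/\delta,\e^4N\}\to\infty$, then $k_0(\e,\delta,N)\ge(4-o(1))\e^{-2}\Lambda$.
\end{theorem}

\begin{proof}
We use the following estimate from \cite[Sections 2.3 and 4]{BGK}. If $k,d$ are even, $\e\to0$, $k\e^2\to\infty$, and $k/d\to0$, then for every $k\times d$ matrix $A$, the set $B_A$ of unit vectors that $A$ does not $\e$-preserve has uniform measure $\pi(B_A)\ge\exp(-(1+o(1))k\e^2/4)$. Let $k$ be the largest even integer below $4(1-2\eta)\e^{-2}\Lambda$, and let $d=k\lceil\Lambda\rceil$. Then $\pi(B_A)\ge p:=e^{-(1-\eta)\Lambda}$ for all $A$.

Let $\pi_N$ be the empirical measure of $N$ independent uniform unit vectors. Vapnik's relative deviation inequality \cite{AST} states that
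\[
\Pr\Bigl[\sup_A\frac{\pi(B_A)-\pi_N(B_A)}{\sqrt{\pi(B_A)}}>\tau\Bigr]\le4\mathcal S\,e^{-N\tau^2/4},
\]
where $\mathcal S$ is the largest number of subsets that the sets $B_A$ cut out of $2N$ points. Each $B_A$ is a union of two sets of the form $\{u:u^\top Mu>0\}$, and these form a class of VC dimension at most $d^2$. So $\mathcal S\le(2eN/d^2)^{2d^2}$ by the Sauer-Shelah lemma. Take $\tau=\sqrt p/2$. Since $N/d^2\ge e^{\Lambda-o(\Lambda)}$, the probability above tends to $0$. Hence some sample satisfies $\pi_N(B_A)\ge p/2>\delta$ for every $A$.
\end{proof}

\begin{theorem}
If $\e\to0$ and $n\ge\e^{-6}$, then $\klin(\e,n)\ge(8-o(1))\e^{-2}L$, where $L=\log(\e^2n)$.
\end{theorem}

\begin{proof}
Put $k=\lfloor8(1-10\eta)\e^{-2}L\rfloor$, $d=k\lceil L\rceil$, $m=\lfloor n/3\rfloor$, and $H=e^{2(1-\eta)L}$. Let $\gamma$ be the standard Gaussian measure on $\R^d$. Let $X$ consist of $0$, the standard basis, and independent samples $x_1,\dots,x_m,y_1,\dots,y_m$ from $\gamma$. Fix a $k\times d$ matrix $A$, and call $(x,y)$ \emph{bad} if $A$ does not $(1+\eta)\e$-preserve $x-y$.

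Choose an orthogonal projection $P$ of rank $k$ with $AP=A$. Let $\ell_\theta$ be the density of $N(0,\Id+\theta P)$ with respect to $\gamma$. For $\theta=\pm(1+2\eta)\e$, consider the law of $(x,y)$ with density $\ell_\theta(u)$ with respect to $\gamma\times\gamma$, where $u=(x-y)/\sqrt2$. Both of its marginals have density $\ell_{\theta/2}$. Under this law, $\log\ell_\theta(u)$ is distributed as $\frac\theta2\chi_k^2-\frac k2\log(1+\theta)$, which is $(1+o(1))k\theta^2/4$ in probability. The same computation applies to the marginals. Since $k\theta^2/4\le2(1-5\eta)L$, with probability $1-o(1)$ we have
\begin{equation}\label{eq:typical}
\ell_\theta(u)\le H,\qquad\ell_{\theta/2}(x)\le H^{1/4},\qquad\ell_{\theta/2}(y)\le H^{1/4}.
\end{equation}
Following \cite{KMN,BGK}, write
\[
\frac{|Au|^2}{|u|^2}=\frac{k|APu|^2}{d|Pu|^2}\cdot\frac{d|Pu|^2}{k|u|^2}.
\]
The law of the first factor does not depend on $\theta$, and the second is $1+\theta+o(\e)$ in probability. Take $\theta>0$ if the first factor is at least $1$ with probability at least $\frac12$, and $\theta<0$ otherwise. Then $(x,y)$ is bad with probability at least $\frac12-o(1)$. Let $w(x,y)=\ell_\theta(u)$ on bad pairs satisfying (\ref{eq:typical}), and $w=0$ elsewhere. We have $w\le H$ and $\iint w\,d\gamma\,d\gamma\ge\frac13$, and the integral of $w$ in either variable is at most $H^{1/4}$.

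Let $Y_i=\{y:w(x_j,y)>0\text{ for some }j\le i\}$. Put $D_i=\int_{\R^d\setminus Y_{i-1}}w(x_i,y)\,d\gamma(y)$ if $\gamma(Y_{i-1})<H^{-1/4}/6$, and $D_i=1$ otherwise. Then $0\le D_i\le H^{1/4}$, and $D_i$ has conditional mean at least $\frac16$ given the past. By the Chernoff bound, $\sum D_i\ge m/12$ except with probability $\exp(-m/(48H^{1/4}))$. When this inequality holds, $\gamma(Y_m)\ge\min\{H^{-1/4}/6,\,m/(12H)\}$. As $e^L\ge\e^{-4}$, the probability that no $(x_i,y_j)$ is bad is therefore at most
\[
2\exp\bigl(-\Omega(\min\{m/H^{1/4},\,m^2/H\})\bigr)\le\exp\bigl(-\Omega(\e^{-4}e^{\eta L/2})\bigr).
\]

There are $\exp(O(\e^{-4}L^4))$ matrices whose entries are multiples of $\e^2/d^2$ in $[-2,2]$, so some $X$ contains a bad pair for each of them. A linear $\e$-embedding of $X$ in $\R^k$ would have columns of norm at most $2$. Rounding its entries toward zero to this grid changes each ratio $|Au|^2/|u|^2$ by $O(\e^2)$. The rounded matrix would have no bad pair, a contradiction.
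\end{proof}

\subsection{Lower Bound for Arbitrary Maps}\label{sec:arb}

From now on in this section, $n\le\e^{-3}$ and $L=\log(\e^2n)\to\infty$, so that $e^L\le1/\e$. As in \cite{LN2}, our hard set consists of a basis and sparse vectors. We replace the counting argument used there by a weighted average of the errors in inner products. The weights detect the error of the linear part of the embedding and nearly cancel everything else.

Choose
\[
s=\lceil e^{\sqrt L}\rceil,\qquad d=s2^j\ \text{ with }\ \e^{-2}\le2^j<2\e^{-2},\qquad q=\lfloor n/(8d)\rfloor.
\]
Then $L=s^{o(1)}$, $s=e^{o(L)}$, and $q=e^{L-o(L)}$. The symbol $\xi$ denotes a quantity that is $O(e^{-cL})$ for some $c=c(\eta)>0$, and may change from line to line. It absorbs fixed powers of $s$.

Marcus, Spielman, and Srivastava \cite{MSS} constructed, by repeated $2$-lifts of $K_{s,s}$, an $s$-regular bipartite graph with $d$ vertices on each side and second singular value at most $2\sqrt{s-1}$. The neighborhoods on one side are $d$ subsets $I\subset\{1,\dots,d\}$ of size $s$, which we call \emph{blocks}. Each index lies in $s$ blocks, and every $h\in\R^d$ satisfies
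\begin{equation}\label{eq:exp}
\avg_I\bigl(\avg_{i\in I}h_i\bigr)^2\le(\avg_ih_i)^2+\frac4s\avg_ih_i^2.
\end{equation}
Attach to each block $q$ \emph{left labels} $x$ and $q$ \emph{right labels} $y$. The block of $x$ is always denoted by $I$, and that of $y$ by $J$. Each label will carry a vector, $z_x\in\R^I$ or $z_y\in\R^J$. We extend vectors in $\R^I$ and matrices in $\R^{I\times J}$ by zeros.

An $s\times s$ matrix $C$ is \emph{admissible} if its entries lie in $s^{-2}\mathbb Z$, $\|C\|\le\eta$, and $\|C\|_F^2\le4(1-4\eta)L$. A family $(\zeta_x)$ in $\R^d$ is \emph{simple} if $\zeta_x=Mz_x+A^\top r_x$ for some matrices $M,A$ and vectors $r_x$ with
\begin{equation}\label{eq:simple}
\|M\|_\infty\le\e,\qquad\|A^\top A-\Id\|_\infty\le\e,\qquad|r_x|^2\le2\e s^2,\qquad\|A^\top r_x\|_\infty\le2\e s.
\end{equation}

\begin{prop}\label{prop:weights}
The vectors $z_x,z_y$ can be chosen so that:
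\begin{enumerate}[(i)]
\item They have norm at most $(1+\eta)\sqrt s$. On each side of each block, their empirical mixed moments of degrees $2$ and $4$ are within $q^{-1/3}$ of the standard Gaussian moments.
\end{enumerate}
Moreover, for every array $(C_{IJ})$ of admissible matrices there are weights $W_{xy}$, with all row and column averages of $|W_{xy}|$ at most $1$, such that:
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item For all vectors $a_x,b_y$ in a Euclidean unit ball,
\[
\bigl|\avg_{x,y}(W_{xy}-z_x^\top C_{IJ}z_y)\ip{a_x}{b_y}\bigr|\le2\avg_{I,J}\|C_{IJ}\|^3+\xi.
\]
\item For every simple family $(\zeta_x)$,
\[
\bigl|\avg_{x,y}W_{xy}\ip{\zeta_x}{z_y}-\avg_{x,J}\ip{\zeta_x}{C_{IJ}^\top z_x}\bigr|\le4\e,
\]
and the same holds with the left and right sides exchanged.
\end{enumerate}
\end{prop}

The norm bound in (i) gives $\|z_x\|_1\le(1+\eta)s$, so simple families satisfy $\|\zeta_x\|_\infty\le4\e s$. The next lemma produces the array to which we apply the proposition. We write $T_{IJ}$ for the $I\times J$ submatrix of $T$.

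\begin{lemma}\label{lem:test}
Let $A$ be a $k\times d$ matrix with $k\le4\e^{-2}L$, and suppose that $Q=A^\top A-\Id$ has $\|Q\|_\infty\le\e$. Obtain $T$ from $Q$ by replacing each eigenvalue above $\theta=d\e s^{-3/5}$ by zero. Then
\begin{equation}\label{eq:rank}
\|T\|_F\ge(1-o(1))\,d/\sqrt k.
\end{equation}
Put $\lambda=\sqrt{4(1-5\eta)L}$ and $\beta=\lambda d/(s\|T\|_F)$, so that $\beta=O(L/(\e s))$. There is an admissible array with
\begin{equation}\label{eq:array}
\avg_{I,J}\|C_{IJ}-\beta T_{IJ}\|_F\le s^{-4/5+o(1)}\qquad\text{and}\qquad\avg_{I,J}\|C_{IJ}\|^3\le s^{-3/5+o(1)}.
\end{equation}
\end{lemma}

\begin{proof}
We have $0\preceq Q-T\preceq Q^2/\theta$, $T^2\preceq Q^2$, and $(Q^2)_{ii}\le d\e^2$. Also $Q\succeq-\Id$ and $\theta\ge1$. Hence
\[
\|T\|_\infty\le2\e s^{3/5},\qquad\avg_jT_{ij}^2\le\e^2\ \text{ for all }i,\qquad\|T\|\le\theta.
\]
In particular $\tr T=o(d)$. At least $d-k$ eigenvalues of $T$ equal $-1$, and $k=o(d)$. The other $k$ eigenvalues thus sum to $(1-o(1))d$, and Cauchy-Schwarz gives (\ref{eq:rank}).

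By Inequality (\ref{eq:exp}), $\avg_J(\avg_{j\in J}T_{ij}^2)^2\le17\e^4s^{1/5}$ for every $i$. Applying (\ref{eq:exp}) in $I$ and then in $J$, we obtain
\[
\avg_{I,J}\bigl(s^{-2}\|T_{IJ}\|_F^2\bigr)^2\le\bigl(d^{-2}\|T\|_F^2\bigr)^2+4\e^4s^{-1}+68\e^4s^{-4/5}.
\]
The same two steps, starting from $s^{-4}\|T_{IJ}\|^4\le\avg_{j,j'\in J}(\avg_{i\in I}T_{ij}T_{ij'})^2$, give
\begin{align*}
\avg_{I,J}s^{-4}\|T_{IJ}\|^4&\le\avg_J\avg_{i,i'}\bigl(\avg_{j\in J}T_{ij}T_{i'j}\bigr)^2+68\e^4s^{-4/5}\\
&\le d^{-4}\tr T^4+4\e^4s^{-1}+68\e^4s^{-4/5}.
\end{align*}
Here $d^{-4}\tr T^4\le\theta^2\e^2/d^2=\e^4s^{-6/5}$. So for a uniformly random pair $(I,J)$, the variable $\|\beta T_{IJ}\|_F^2$ has mean $\lambda^2$ and variance at most $s^{-4/5+o(1)}$, and $\|\beta T_{IJ}\|^4$ has mean at most $s^{-4/5+o(1)}$.

If $\|\beta T_{IJ}\|_F^2\le\lambda^2+1$ and $\|\beta T_{IJ}\|\le\eta/2$, let $C_{IJ}$ be $\beta T_{IJ}$ with its entries rounded to $s^{-2}\mathbb Z$. This moves it by at most $1/s$ in Frobenius norm. Otherwise let $C_{IJ}=0$. By Markov's inequality, the second case has probability at most $s^{-4/5+o(1)}$. The first bound in (\ref{eq:array}) now follows from $v\le\lambda+1+(v^2-\lambda^2)^2$ with $v=\|\beta T_{IJ}\|_F$. The second follows from H\"older's inequality.
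\end{proof}

\begin{theorem}\label{thm:lower4}
If $\e\to0$, $\e^2n\to\infty$, and $n\le\e^{-3}$, then $\kall(\e,n)\ge(4-o(1))\e^{-2}\log(\e^2n)$.
\end{theorem}

\begin{proof}
Let $\mathcal V$ consist of the standard basis of $\R^d$ and the vectors of Proposition \ref{prop:weights}. The set $X=\{\pm v/|v|:0\ne v\in\mathcal V\}$ has at most $2d+4dq\le n$ points. Let $f$ be an $\e$-embedding of $X$ in $\R^k$. We may assume that $k\le4\e^{-2}L$. Define $F(0)=0$ and $F(v)=\frac{|v|}2\bigl(f(v/|v|)-f(-v/|v|)\bigr)$. The identity $2\ip{a-b}{a'-b'}=|a-b'|^2+|b-a'|^2-|a-a'|^2-|b-b'|^2$ and the parallelogram law give
\begin{equation}\label{eq:ip}
|\ip{F(u)}{F(v)}-\ip uv|\le\e|u||v|\qquad\text{for all }u,v\in\mathcal V.
\end{equation}
Let the columns of $A$ be the images under $F$ of the basis vectors. Take $Q,T,\theta,\lambda,\beta$ and $(C_{IJ})$ from Lemma \ref{lem:test}, and then $W$ from Proposition \ref{prop:weights}.

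We first bound the nonlinear part $r_x=F(z_x)-Az_x$. The same definitions and bounds apply to right labels. Expanding and using (\ref{eq:ip}),
\[
|r_x|^2\le\e|z_x|^2+2\e|z_x|\|z_x\|_1+|z_x^\top Qz_x|\le3\e s^{3/2}+|z_x^\top Qz_x|\le2\e s^2,
\]
and $\|A^\top r_x\|_\infty\le\e|z_x|+\e\|z_x\|_1\le2\e s$. By (i), $\avg_x(z_x^\top Qz_x)^2\le4\e^2s^2$, so $\avg_x|r_x|^2\le4\e s^{3/2}$. Let $r_x'=r_x$ if $|z_x^\top Qz_x|\le\e s^{3/2}$, and $r_x'=0$ otherwise. In the second case $|r_x|\le2(z_x^\top Qz_x)^2(\e s^{3/2})^{-3/2}$. Therefore
\begin{equation}\label{eq:trunc}
|r_x'|^2\le4\e s^{3/2}\qquad\text{and}\qquad\avg_x|r_x-r_x'|\le8\e^{1/2}s^{-1/4}.
\end{equation}
By (i) again, $\avg_x|Mz_x|^2=(1+o(1))\frac sd\|M\|_F^2$ uniformly over matrices $M$. Cauchy-Schwarz then shows that $B=\avg_xr_xz_x^\top$ satisfies $\|B\|_F^2\le8\e s^{5/2}/d$, that is,
\begin{equation}\label{eq:B}
\theta\|B\|_F^2\le8\e^2s^{19/10}.
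\end{equation}
This also holds with $r_x'$ in place of $r_x$.

We now average the following identity with the weights $W_{xy}$:
\begin{equation}\label{eq:three}
\ip{F(z_x)}{F(z_y)}-\ip{z_x}{z_y}=\ip{Qz_x+A^\top r_x}{z_y}+\ip{z_x}{A^\top r_y}+\ip{r_x}{r_y}.
\end{equation}
By (\ref{eq:ip}), the left side contributes at most $(1+\eta)^2\e s$.

For the first term on the right, apply (iii) to the simple family $\zeta_x=Qz_x+A^\top r_x$. The restriction of $\zeta_x$ to a block has norm at most $4\e s^{3/2}$. So by (i) and (\ref{eq:array}), replacing $C_{IJ}$ by $\beta T_{IJ}$ costs at most $\e s^{7/10+o(1)}$. Since $\avg_JT_{IJ}^\top z_x=\frac sdTz_x$ and $QT=T^2$, the contribution is
\[
\frac{\beta s}d\avg_x|Tz_x|^2+\frac{\beta s}d\tr(B^\top AT)+o(\e s).
\]
The first summand is $(1+o(1))\lambda s\|T\|_F/d$. Since $\|AT\|_F^2\le2\theta\|T\|_F^2$, Inequality (\ref{eq:B}) bounds the absolute value of the second by $4\lambda\e s^{19/20}=o(\e s)$. The same argument, for the simple family $(A^\top r_y)$, shows that the second term of (\ref{eq:three}) contributes $o(\e s)$.

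In the third term we make three replacements. Passing from $r$ to $r'$ costs $O(\e s^{3/4})$, by (\ref{eq:trunc}) and the row and column bounds on $W$. Passing from $W_{xy}$ to $z_x^\top C_{IJ}z_y$ costs $\e s^{9/10+o(1)}$, by (ii) and (\ref{eq:array}). Passing from $C_{IJ}$ to $\beta T_{IJ}$ costs $\e s^{7/10+o(1)}$, by (i) and (\ref{eq:array}). What remains is $\beta\tr(B_1TB_2^\top)$, where $B_1=\avg_xr_x'z_x^\top$ and $B_2=\avg_yr_y'z_y^\top$. By (\ref{eq:B}), this is $O(L\e s^{9/10})$. So the third term also contributes $o(\e s)$.

Combining these estimates with (\ref{eq:rank}), we find $(1-o(1))\lambda s/\sqrt k\le(1+\eta)^2\e s+o(\e s)$. Hence $k\ge(4-o(1))(1-5\eta)(1+\eta)^{-4}\e^{-2}L$.
\end{proof}

Theorems \ref{thm:vec} and \ref{thm:pts} are now reduced to Propositions \ref{prop:walk} and \ref{prop:weights}.

\section{Gaussian Walks with Frozen Constraints}\label{sec:walk}

To prove Proposition \ref{prop:walk}, we build a Gaussian matrix in small steps and stop the error of each vector once it reaches $\e$. The variance removed in this way is stored in a matrix $R$ of small trace.

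\begin{lemma}\label{lem:walk}
Let $(U,U_0)$ have type $\kappa$, with $U\subset\R^d$ and $|U|\le N$. For $0<\e\le\frac14$ and $k\ge1$, there are a $k\times d$ matrix $G$ and a matrix $R\succeq0$ such that $\bigl||Gu|^2+u^\top Ru-|u|^2\bigr|\le\e+2\e^2$ for all $u\in U$, and
\[
k\tr R\le|U_0|+4N\exp\Bigl(-\frac{k\e^2}{4\kappa(1+3\e)}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $m$ be large, and let $\Xi_1,\dots,\Xi_m$ be independent $k\times d$ matrices with independent $N(0,\frac1{km})$ entries. Start from $G_0=0$, $Y_0=0$, and the set $U_0$. At step $j$, let $\Delta_j$ be the Frobenius-orthogonal projection of $\Xi_j$ onto the subspace
\[
\{\Delta:\ip{G_{j-1}u}{\Delta u}=0\text{ for all }u\in U_{j-1}\},
\]
and set
\[
G_j=G_{j-1}+\Delta_j,\qquad Y_j=Y_{j-1}+G_{j-1}^\top\Delta_j+\Delta_j^\top G_{j-1},\qquad U_j=U_0\cup\{u\in U:|u^\top Y_ju|\ge\e\}.
\]
Once $u$ belongs to $U_j$, the value $u^\top Y_ju$ never changes again. So the sets $U_j$ increase.

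Let $D_j$ be the conditional expectation of $\Delta_j^\top\Delta_j$ given the past. Projection does not increase the variance of a linear functional of $\Xi_j$, so $D_j\preceq\Id/m$. The subspace has codimension at most $|U_{j-1}|$, so $\tr(\Id/m-D_j)\le|U_{j-1}|/(km)$. With $R_j=\sum_{i\le j}(\Id/m-D_i)$ and $Z_j=\sum_{i\le j}(\Delta_i^\top\Delta_i-D_i)$, we have
\begin{equation}\label{eq:identity}
G_j^\top G_j+R_j=\tfrac jm\Id+Y_j+Z_j,\qquad R_j\succeq0,\qquad k\tr R_m\le|U_m|.
\end{equation}

Let $\Omega$ be the event that $\|Z_j\|\le\e^2$ and $\|Y_j-Y_{j-1}\|\le\e^2$ for all $j$. Let $m\to\infty$ with everything else fixed. The martingales $G_j$ and $Z_j$ satisfy $\E\|G_m\|_F^2\le d$ and $\E\|Z_m\|_F^2=O(1/m)$, and $\max_j\|\Xi_j\|_F\to0$ in probability. By Doob's inequality, we may fix $m$ with $\Pr[\Omega]\ge\frac12$. On $\Omega$ we have $|u^\top Y_ju|\le\e+\e^2$ for all $u\in U$ and all $j$, so $G_m$ and $R_m$ satisfy the required error bound.

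It remains to bound $|U_m|$. Fix $u\in U\setminus U_0$, and abbreviate $G=G_{j-1}$. The increment of $u^\top Y_ju$ is $2\ip{Gu}{\Delta_ju}$. Given the past, it is a centered Gaussian of some variance $v_j$. We claim that, on $\Omega$,
\begin{equation}\label{eq:var}
v_j\le\frac{4\kappa}{km}\Bigl(\frac{j-1}m+\e+2\e^2\Bigr).
\end{equation}
For $\kappa=1$, this follows from $v_j\le\frac4{km}|Gu|^2$ and (\ref{eq:identity}). For $\kappa<1$, write $u=a-b$ as in (\ref{eq:type}). Since $\ip{Ga}{\Delta_ja}=\ip{Gb}{\Delta_jb}=0$, the increment equals $-2\ip{Ga}{\Delta_jb}-2\ip{Gb}{\Delta_ja}$. Thus
\[
v_j\le\frac4{km}\|Gab^\top+Gba^\top\|_F^2=\frac4{km}\bigl(|Ga|^2|b|^2+|Gb|^2|a|^2+2\ip{Ga}{Gb}\ip ab\bigr).
\]
As $a^\top Y_{j-1}a=0$, Equation (\ref{eq:identity}) gives $|Ga|^2\le(\frac{j-1}m+\e^2)|a|^2$, and likewise for $b$. Now (\ref{eq:type}) yields (\ref{eq:var}).

Consequently $\sum_jv_j\le2\kappa(1+3\e)/k$ on $\Omega$. For every real $\tau$, the variable $\exp(\tau u^\top Y_mu-\frac{\tau^2}2\sum_jv_j)$ has mean $1$. Markov's inequality gives
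\[
\Pr[\Omega\text{ and }u\in U_m]\le2\exp\Bigl(-\frac{k\e^2}{4\kappa(1+3\e)}\Bigr).
\]
Choose an outcome in $\Omega$ at which $|U_m|$ is at most its conditional mean given $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:walk}]
Write $K(\e)=k_0(\e,0,N)$, with $K(\e)=0$ for $\e\ge1$. Apply Lemma \ref{lem:walk} with a parameter $\e_0$, and let $\tau,\e_1>0$. Split $R=R'+R''$, where $R'$ carries the eigenvalues above $\tau$. Then $R'$ has rank at most $\tr R/\tau$. Let $A_1$ have $K(\e_1)$ rows and $\e_1$-preserve all the vectors $\sqrt{R''}u$, whose squared norms are at most $\tau$. The map $u\mapsto(Gu,\sqrt{R'}u,A_1\sqrt{R''}u)$ has
\begin{equation}\label{eq:rec}
\text{rank at most }k+\tr R/\tau+K(\e_1)\qquad\text{and}\qquad\text{error at most }\e_0+2\e_0^2+\tau\e_1.
\end{equation}

First let $\e<1$ be arbitrary, $\kappa=1$, and $U_0=\emptyset$. Take $\e_0=\e/4$, $\tau=\frac14$, $\e_1=2\e$, and $k=\lceil112\e^{-2}\log(2+\e^4N)\rceil$. Then $\tr R\le4\e^{-4}/k\le k/4$, so $K(\e)\le2k+K(2\e)$. Iterating gives, for an absolute constant $c$,
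\[
K(\e)\le c\,\e^{-2}\log(2+\e^4N).
\]
This crude bound also follows from Jain's rank-halving theorem \cite{Jain}.

Now assume the hypotheses of the proposition. Take $\e_0=(1-2\eta)\e$, $\tau=\eta^2$, $\e_1=\e/\eta$, and $k=\lceil4\kappa(1+3\e_0)\e_0^{-2}\log(\e^4N)\rceil$. The error in (\ref{eq:rec}) is at most $\e$. Moreover $\tr R=O(\e^{-4}/k)=o(k)$ and $K(\e_1)\le(c\eta^2+o(1))\e^{-2}\log(\e^4N)$. Letting $\eta\to0$ finishes the proof.
\end{proof}

\section{Uniform Concentration Bounds}\label{sec:conc}

We return to the notation of Section \ref{sec:arb} and prove Proposition \ref{prop:weights}. The vectors will be truncated Gaussians. There are too many admissible arrays for a single union bound, so we divide the blocks into \emph{groups} of $t$ blocks, where $t$ is the largest power of $2$ not exceeding $e^{(1-3\eta)L}$. Note that $t$ divides $d$. Each group has $m=tq$ labels on each side. With $H=e^{(2-4\eta)L}$, we have
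\begin{equation}\label{eq:sizes}
t/q=e^{-3\eta L+o(L)},\qquad H/m=e^{-\eta L+o(L)},\qquad m\le e^{2L}\le\e^{-2}\le d.
\end{equation}
For $g\in\R^s$, let $\hat g=g$ if $|g|\le(1+\eta)\sqrt s$, and $\hat g=0$ otherwise.

\subsection{Bounds for Correlated Gaussian Pairs}

Let $g,g'$ be independent standard Gaussians in $\R^s$. For admissible $C$, let $\ell_C(g,g')$ be the density, with respect to their joint law, of a jointly Gaussian pair with standard marginals and cross-covariance $C$. Define
\[
p_C=\frac{\ell_C+\ell_{-C}}2,\qquad\sigma_C=\frac{\ell_C-\ell_{-C}}{\ell_C+\ell_{-C}}\in[-1,1],\qquad\mu_C=\min\{p_C,H\}.
\]
The function $p_C$ has mean $1$ in each variable separately.

\begin{lemma}\label{lem:kernel}
For every admissible $C$:
\begin{enumerate}[(a)]
\item $\E(p_C-\mu_C)\le\xi$.
\item If $|\phi|,|\psi|\le1$, then $\bigl|\E(\mu_C\sigma_C-\hat g^\top C\hat g')\phi(g)\psi(g')\bigr|\le\|C\|^3+\xi$.
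\item If $\hat g=g$, then $\bigl|\E_{g'}[p_C\sigma_C\,\hat g']-C^\top g\bigr|\le\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rotations, $C$ is diagonal with entries $c_i\in[0,\eta]$. A Gaussian integral gives
\[
\E\ell_{\pm C}^{1+\eta}=\prod_i(1-c_i^2)^{-\eta/2}(1-\eta^2c_i^2)^{-1/2}\le\exp\Bigl(\frac{\eta\|C\|_F^2}{2(1-\eta)}\Bigr)\le e^{2\eta(1-3\eta)L}.
\]
Hence $\E(p_C-\mu_C)\le H^{-\eta}\E p_C^{1+\eta}\le e^{-2\eta^2L}$, which is (a).

Mehler's formula states that $\ell_C=\sum_\alpha c^\alpha h_\alpha(g)h_\alpha(g')$, where the $h_\alpha$ are the orthonormal Hermite polynomials. The function $p_C\sigma_C$ is the sum over odd $|\alpha|$. The terms with $|\alpha|=1$ sum to $g^\top Cg'$, and the rest form a kernel of $L^2$ operator norm at most $\|C\|^3$. By (a) and the tail bound $\Pr[\hat g\ne g]\le e^{-\eta^2s/2}$, the truncations change this kernel by $\xi$ in $L^1$. This proves (b).

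Under the density $\ell_{\pm C}$, the conditional law of $g'$ is $N(\pm C^\top g,\Id-C^\top C)$. If $\hat g=g$, then $|g'|$ has conditional mean at most $(1+\eta/2)\sqrt s$. By Gaussian concentration, $\hat g'\ne g'$ has conditional probability at most $e^{-\eta^2s/8}$. Cauchy-Schwarz gives (c).
\end{proof}

We also need a sampling bound for the cut norm, of the kind proved in \cite{AFKK,RV}. We include a proof because our kernels vary from entry to entry.

\begin{lemma}\label{lem:cut}
Let $g_x,g_y$ be $2m$ independent random variables, $m$ on each side. Let $\nu_{xy}=\nu_{xy}(g_x,g_y)$ satisfy $\E\nu_{xy}^2\le V$. Then
\[
\E\max_{a,b\in\{\pm1\}^m}\avg_{x,y}\nu_{xy}a_xb_y\le\sup_{|\phi_x|,|\psi_y|\le1}\avg_{x,y}\E\,\nu_{xy}\phi_x(g_x)\psi_y(g_y)+4\sqrt{V/m}.
\]
\end{lemma}

\begin{proof}
Let $\tau_i(\cdot)$ be independent processes and $\varsigma_i$ independent random signs. Symmetrization and the contraction principle give
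\[
\E\sup\avg_i|\tau_i|\le\sup\avg_i\E|\tau_i|+2\E\sup\avg_i\varsigma_i\tau_i.
\]
Condition on the $g_y$ and apply this to $\tau_x(b)=\avg_y\nu_{xy}b_y$. The last term has total expectation $2\E\avg_y|\avg_x\varsigma_x\nu_{xy}|\le2\sqrt{V/m}$. The other term equals $\sup_\phi\avg_y|\tau_y(\phi)|$, where $\tau_y(\phi)=\avg_x\E_{g_x}\nu_{xy}\phi_x(g_x)$. Apply the inequality again to the $\tau_y$. This time the last term is at most $2\E\avg_x|\avg_y\varsigma_y\nu_{xy}|\le2\sqrt{V/m}$, and the other term is the supremum in the statement.
\end{proof}

\subsection{Bounds on the Number of Simple Families}

\begin{lemma}\label{lem:net}
Fix a group, and fix vectors $z_x$ of norm at most $(1+\eta)\sqrt s$ for its $m$ left labels. There is a set $\mathcal Z$ of simple families on these labels, with $\log|\mathcal Z|\le\xi dq$, such that every simple family is entrywise within $\e/s$ of a member of $\mathcal Z$.
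\end{lemma}

\begin{proof}
Put $\alpha=\e/(6s)$. We encode each simple family by $\xi dq$ bits that determine its entries to within $3\alpha$. One representative of each code that occurs then gives $\mathcal Z$.

At most $ts$ columns of $M$ affect the vectors $Mz_x$. Rounding their entries to multiples of $\alpha/s$ determines each $Mz_x$ entrywise to within $\alpha$. This takes $O(tsd\log s)\le\xi dq$ bits.

Let $a_1,\dots,a_d$ be the columns of $A$. Let $\Pi$ project onto the eigenspaces of $AA^\top$ with eigenvalue above $K=\e^{-1}e^{-(1-\eta)L}$, and write
\begin{equation}\label{eq:split}
(A^\top r_x)_j=\ip{a_j-\Pi a_j}{r_x}+\ip{\Pi a_j}{r_x}.
\end{equation}
By (\ref{eq:simple}), the squares of the first terms sum over $j$ to at most $2K\e s^2$. So the first term exceeds $\alpha$ in absolute value for at most a fraction $2K\e s^2/(\alpha^2d)=e^{-(1-\eta)L+o(L)}$ of the pairs $(x,j)$.

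For the second term we use random hyperplane sketches, as in Charikar \cite{Cha}. We have $|\Pi a_j|^2\le|A^\top a_j|^2/K\le3s/K$. Using two extra coordinates, pad the $r_x$ to squared norm $2\e s^2$ and the $\Pi a_j$ to squared norm $3s/K$ without changing the products $\ip{\Pi a_j}{r_x}$. Each product is then $\rho\cos\vartheta$, where $\rho^2=6\e s^3/K$ and $\vartheta$ is the angle between the padded vectors. A random hyperplane through the origin separates these vectors with probability $\vartheta/\pi$. Record on which side each of the $m+d$ vectors lies, for
\[
b=\lceil\pi^2L\rho^2/\alpha^2\rceil=e^{(1-\eta)L+o(L)}
\]
independent hyperplanes. By Hoeffding's inequality, the resulting estimate of a given product errs by more than $\alpha$ with probability at most $e^{-L}$. Choose hyperplanes for which at most this fraction of the estimates fail. By (\ref{eq:sizes}), the record has $(m+d)b\le2db\le\xi dq$ bits.

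Finally, list the pairs $(x,j)$ at which the first term of (\ref{eq:split}) is large or the estimate of the second fails. For each, record $(A^\top r_x)_j\in[-2\e s,2\e s]$ to within $\alpha$. These pairs form a fraction at most $\omega=e^{-(1-\eta)L+o(L)}$ of all $md$ pairs. Their positions and values take $O(\omega mdL)=dq\,e^{-2\eta L+o(L)}$ bits.
\end{proof}

\subsection{Construction of the Weights}

\begin{proof}[Proof of Proposition \ref{prop:weights}]
Give each label an independent standard Gaussian vector, $g_x\in\R^I$ or $g_y\in\R^J$. For now set $z_x=\hat g_x$ and $z_y=\hat g_y$. We use the following consequence of the bounded differences inequality. Let $\mathcal F$ be a finite family of functions of $N$ independent variables, each of which changes by at most $b/N$ when one variable changes. Then
\begin{equation}\label{eq:mcd}
\E\max_{F\in\mathcal F}|F-\E F|\le b\sqrt{\log(2|\mathcal F|)/(2N)}.
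\end{equation}

\emph{The weights.} Consider the left labels of one group and the right labels of a second group, possibly the same. Fix admissible matrices for the $t^2$ pairs of blocks involved. The logarithm of the number of choices is at most $t^2s^2\log(3s^2)\le\xi m$. Let $p_{xy},\sigma_{xy},\mu_{xy}$ be the values of $p_{C_{IJ}},\sigma_{C_{IJ}},\mu_{C_{IJ}}$ at $(g_x,g_y)$. Call an $m\times m$ matrix $w$ \emph{feasible} if $0\le w_{xy}\le\mu_{xy}$ and all its row and column averages are at most $1$. For $\|\Gamma\|_\infty\le1$, put
\[
\Psi(\Gamma)=\max_{w\text{ feasible}}\avg_{x,y}w_{xy}(1+\sigma_{xy}\Gamma_{xy}).
\]
Setting a row or column of $w$ to zero preserves feasibility. So changing one Gaussian vector, together with its row or column of $\Gamma$, changes $\Psi(\Gamma)$ by at most $2/m$.

On this pair of groups, define $W_{xy}=w_{xy}\sigma_{xy}$, where $w$ attains $\Psi(0)$. Doing so for all pairs gives the required row and column bounds. On each pair we have
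\begin{equation}\label{eq:Psi}
\avg W_{xy}\Gamma_{xy}\le\Psi(\Gamma)-\Psi(0),\qquad\Psi(\Gamma)\le\avg\mu_{xy}(1+\sigma_{xy}\Gamma_{xy})\le\avg p_{xy}(1+\sigma_{xy}\Gamma_{xy}).
\end{equation}

\emph{Total mass.} Let $u_x,v_y$ be the row and column averages of $\mu$. The matrix $\mu_{xy}/\max\{1,u_x,v_y\}$ is feasible, so
\[
\Psi(0)\ge\avg\mu_{xy}-\avg_x(u_x-1)_+-\avg_y(v_y-1)_+.
\]
Given $g_x$, the variable $u_x$ has mean at most $1$ and variance at most $H/m$, and likewise for $v_y$. Lemma \ref{lem:kernel}(a) and (\ref{eq:sizes}) give $\E\Psi(0)\ge1-\xi$. By (\ref{eq:mcd}), the largest deviation of $\Psi(0)$ from its mean, over all arrays on the pair, has expectation at most $\xi$.

\emph{Bilinear tests.} With $a_x,b_y$ ranging over a Euclidean unit ball, put
\[
\Phi=\sup_{a,b}\Bigl[\Psi\bigl((\ip{a_x}{b_y})_{x,y}\bigr)-\avg z_x^\top C_{IJ}z_y\ip{a_x}{b_y}\Bigr].
\]
Let $\nu_{xy}=\mu_{xy}\sigma_{xy}-z_x^\top C_{IJ}z_y$, so that $\E\nu_{xy}^2\le3H$. Grothendieck's inequality, with Krivine's constant \cite{Kri}, says that the supremum of $\avg\nu_{xy}\ip{a_x}{b_y}$ is at most twice the corresponding maximum over signs. So (\ref{eq:Psi}) and Lemmas \ref{lem:cut} and \ref{lem:kernel}(b) give
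\[
\E\Phi\le1+2\avg\|C_{IJ}\|^3+\xi,
\]
where the average is over the pair of groups. The function $\Phi$ has differences $O(s/m)$. By (\ref{eq:mcd}), its largest deviation from its mean, over all arrays on the pair, has expectation at most $\xi$.

\emph{Linear tests.} Fix one group on the left, condition on its vectors $g_x$, and take $\mathcal Z$ from Lemma \ref{lem:net}. Fix $\zeta\in\mathcal Z$ and admissible matrices $C_{IJ}$ for $I$ in this group and \emph{all} $J$. The logarithm of the number of choices is at most $\xi dq+tds^2\log(3s^2)\le\xi dq$. Put $\Gamma_{xy}=\ip{\zeta_x}{z_y}/(8\e s^2)\in[-1,1]$, and let $\Theta$ be the average of $\Psi(\Gamma)$ over all groups on the right. By (\ref{eq:Psi}) and Lemma \ref{lem:kernel}(c), its conditional mean is at most
\[
1+\frac{\avg_{x,J}\ip{\zeta_x}{C_{IJ}^\top z_x}}{8\e s^2}+\xi+\omega,
\]
where $\omega$ is the fraction of the labels $x$ in the group with $\hat g_x\ne g_x$. As a function of the $dq$ vectors $g_y$, the variable $\Theta$ has differences at most $2/(dq)$. By (\ref{eq:mcd}), its largest deviation from its conditional mean, over all choices, has expectation at most $\xi$. Also $\E\omega\le\xi$. The same holds with left and right exchanged.

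\emph{Choice of the vectors.} Call a block \emph{irregular} if its vectors violate (i). By Chebyshev's inequality and the Gaussian tail bound, this has probability $O(s^4q^{-1/3}+qe^{-\eta^2s/2})\le\xi$. Average each of the largest deviations above, and each $\omega$, over its groups or pairs of groups. Add these averages to the fraction of irregular blocks. The sum is nonnegative and has expectation at most $\xi$, so we may fix an outcome at which it is at most $\xi$.

For this outcome and any admissible array, average the first inequality of (\ref{eq:Psi}) over all pairs of groups. The bounds on $\Psi(0)$ and $\Phi$ give one side of (ii). The bounds on $\Psi(0)$ and $\Theta$ give one side of (iii) with error $2\e+8\e s^2\xi\le3\e$, because replacing $\zeta$ on each group by a member of $\mathcal Z$ costs at most $2\e$. The other sides follow by negating $a_x$ or $\zeta_x$.

Finally, replace the vectors of each irregular block by copies of those of a regular block, keeping $W$ unchanged. Now (i) holds. Only a fraction $\xi$ of the rows and columns are affected. For given $a_x,b_y$, or given $M,A,r_x$, the row and column bounds on $W$ show that the left side of (ii) changes by at most $\xi$ and that of (iii) by at most $\e\xi$.
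\end{proof}

Both propositions used in Section \ref{sec:main} are now established, and with them Theorems \ref{thm:vec} and \ref{thm:pts}.

\end{document}
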